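# Idempotent completion of $n$-exangulated categories along retractions and separable monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klapproth, Msapato and Shah proved that the idempotent completion of an $n$-exangulated category is $n$-exangulated and 2-universal. We show that this is the case $F=U=1$ of a general transfer theorem. If $F\colon\mathcal C\to\mathcal D$ and $U\colon\mathcal D\to\mathcal C$ are such that $UF$ is $n$-exangulated and $1_{\mathcal D}$ is a suitable retract of $FU$, then the idempotent completion of $\mathcal D$ is canonically $n$-exangulated and 2-universal. No realisation of extensions is assumed on $\mathcal D$. In particular, modules over a separable monad, and equivariant objects for a finite group of invertible order, form $n$-exangulated categories. This also extends a theorem of Balmer and He–Le from triangulated to all $n$-exangulated categories.

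## 1. Introduction

### Known results

Fix $n\ge1$. Klapproth, Msapato and Shah [KMS, Theorem A] proved that the idempotent completion $\widetilde{\mathcal C}$ of an $n$-exangulated category $\mathcal C$ is $n$-exangulated, and that $\mathcal C\to\widetilde{\mathcal C}$ is 2-universal. They also showed that $n$-exactness is preserved and treated the weak idempotent completion. The construction was made 2-functorial in [BHSS].

For triangulated categories more is known. Balmer [Ba] showed that the modules over a stably separable exact monad on an idempotent complete triangulated category form a pre-triangulated category. He needed higher triangulations to obtain the octahedral axiom. Sun [Su] constructed the pre-triangulation for actions of finite groups of invertible order. He and Le [HL, Theorem E, Proposition 6.5] recently proved that the octahedral axiom descends along exact separable functors, so these categories are triangulated. Neither the octahedral axiom nor its higher version is automatic [CIL+, HHZ, DM].

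To my knowledge, no such result was available for general extriangulated categories, or for $(n+2)$-angulated categories with $n\ge2$. For example, Yu [Yu, §6] assumes as a hypothesis that the equivariant category of an extriangulated category is extriangulated.

### New results

A *pair* is an additive category $\mathcal D$ with a biadditive functor $\mathbb E\colon\mathcal D^{\rm op}\times\mathcal D\to\mathsf{Ab}$. A *morphism of pairs* is an additive functor $F$ with a natural transformation $\mathbb E(C,A)\to\mathbb E(FC,FA)$, written $\delta\mapsto F\delta$. A natural transformation $\alpha\colon F\to G$ is *compatible* if $(\alpha_A)_*F\delta=\alpha_C^*G\delta$ for all $\delta\in\mathbb E(C,A)$. A morphism of pairs is *exact* if it preserves distinguished $n$-exangles. Exact functors and compatible transformations are the $n$-exangulated functors and transformations of [KMS].

The idempotent completion $\widetilde{\mathcal D}$ is a pair, with
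$$\mathbb E((C,e'),(A,e))=\{\delta\in\mathbb E(C,A): e_*\delta=\delta=e'^*\delta\}.$$
Morphisms of pairs and natural transformations extend to completions, and we keep their names.

**Theorem A.** *Let $\mathcal C$ be an $n$-exangulated category and $\mathcal D$ a pair. Let $F\colon\mathcal C\to\mathcal D$ and $U\colon\mathcal D\to\mathcal C$ be morphisms of pairs with $UF$ exact. Suppose there are natural transformations $i\colon1\to FU$ and $p\colon FU\to1$ with $pi=1$, at least one of which is compatible.*

1. *$\widetilde{\mathcal D}$ has a unique exact realisation making $F\colon\mathcal C\to\widetilde{\mathcal D}$ exact. With it, $\widetilde{\mathcal D}$ is $n$-exangulated.*
2. *The functors $F\colon\widetilde{\mathcal C}\to\widetilde{\mathcal D}$ and $U\colon\widetilde{\mathcal D}\to\widetilde{\mathcal C}$ are exact. An attached complex in $\widetilde{\mathcal D}$ is distinguished if and only if its image under $U$ is.*
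3. *Let $\mathcal A$ be idempotent complete and $n$-exangulated. Restriction is an equivalence from the category of exact functors $\widetilde{\mathcal D}\to\mathcal A$ to the category of morphisms of pairs $G\colon\mathcal D\to\mathcal A$ with $GF$ exact. The arrows on both sides are compatible transformations.*
4. *If $\mathcal C$ is $n$-exact, so is $\widetilde{\mathcal D}$.*

The case $\mathcal D=\mathcal C$, $F=U=1$ gives [KMS, Theorem A and Corollary B], and defines the structure on $\widetilde{\mathcal C}$ used in (2). We do not assume that case in the proof.

An *exact monad* $(M,\eta,\mu)$ is a monad with $M$ exact and $\eta,\mu$ compatible. It is *separable* if there is a natural $\sigma\colon M\to M^2$ with $\mu\sigma=1$ and $M\mu\circ\sigma M=\sigma\mu=\mu M\circ M\sigma$. We do not require $\sigma$ to be compatible. Write $\mathcal C^M$ for the category of modules $(A,\lambda_A\colon MA\to A)$, and put
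$$\mathbb E^M(C,A)=\{\delta\in\mathbb E(C,A):(\lambda_A)_*M\delta=\lambda_C^*\delta\}.$$

**Theorem B.** *Let $M$ be a separable exact monad on an $n$-exangulated category $\mathcal C$.*

1. *The pair $(\widetilde{\mathcal C}^{M},\mathbb E^M)$ is $n$-exangulated. An attached complex is distinguished exactly when it is so in $\widetilde{\mathcal C}$.*
2. *Let $\mathcal A$ be idempotent complete and $n$-exangulated. The category of exact functors $\widetilde{\mathcal C}^M\to\mathcal A$ is equivalent to the category of exact functors $H\colon\mathcal C\to\mathcal A$ equipped with a compatible, unital, associative action $HM\to H$.*
3. *Let $\mathcal C\subseteq\mathcal S\subseteq\widetilde{\mathcal C}$ be a full additive subcategory. The modules with underlying object in $\mathcal S$ inherit the $n$-exangulated structure in each of these cases:*
   - *(a) $\mathcal S$ is weakly idempotent complete;*
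   - *(b) $\mathcal S=\mathcal C$ and $n=1$;*
   - *(c) $\mathcal S=\mathcal C$, and for every $X\in\mathcal C$ there is $X'\in\mathcal C$ with $MX\cong X\oplus X'$.*

The dual statements hold for comonads. Section 7 applies Theorem B to group actions and to $(n+2)$-angulated categories, and shows that separability is the optimal hypothesis for monads $R\otimes_k-$. Even for triangulated categories, Theorem B removes two hypotheses from [HL, Proposition 6.5]: idempotent completeness, and compatibility of $\sigma$ with the suspension.

Two points go beyond the method of [KMS]. There, an extension in the completion differs from one in $\mathcal C$ only by a *zero* summand, so the idempotent chain maps can be chosen homotopic to the identity. Here the complementary summand is arbitrary. We therefore need to lift arbitrary idempotents (Lemma 3.3), and to show that the existence of good lifts passes to retracts (Corollary 4.2).

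## 2. Conventions and quoted results

We follow [HLN]. Complexes are concentrated in degrees $0,\dots,n+1$. We write $\operatorname{triv}_k(W)$ for the complex $1\colon W\to W$ in degrees $k,k+1$. Membership of a subcategory is understood up to isomorphism.

A morphism of extensions $(a,c)\colon\delta\to\rho$ means $a_*\delta=c^*\rho$. An *attached complex* $\langle X,\delta\rangle$ has $\delta\in\mathbb E(X_{n+1},X_0)$ with $(d_0)_*\delta=0$ and $d_n^*\delta=0$. Morphisms of attached complexes are chain maps whose end components form a morphism of extensions. An attached complex is an *$n$-exangle* if
$$\operatorname{Hom}(W,X_0)\to\dots\to\operatorname{Hom}(W,X_{n+1})\to\mathbb E(W,X_0),$$
$$\operatorname{Hom}(X_{n+1},W)\to\dots\to\operatorname{Hom}(X_0,W)\to\mathbb E(X_{n+1},W)$$
are exact for all $W$.

Call a chain map *pinned* if it is the identity in degrees $0$ and $n+1$. Two complexes are *equivalent* if there is a pinned homotopy equivalence between them. Such a map has a pinned homotopy inverse, and being an $n$-exangle is invariant under equivalence [HLN, 2.8, 2.16].

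An *exact realisation* assigns to each $\delta\in\mathbb E(C,A)$ an equivalence class of complexes $X$ from $A$ to $C$. We say that $X$ *realises* $\delta$ and that $\langle X,\delta\rangle$ is *distinguished*. The conditions are:

- **(R0)** Morphisms of extensions lift to chain maps between realisations.
- **(R1)** Every distinguished $\langle X,\delta\rangle$ is an $n$-exangle.
- **(R2)** $\operatorname{triv}_0(W)$ and $\operatorname{triv}_n(W)$ realise zero.

The maps $d_0$ and $d_n$ of distinguished $n$-exangles are *inflations* and *deflations*. A pair with an exact realisation is *$n$-exangulated* if the following axioms and their duals hold:

- **(EA1)** Inflations are closed under composition.
- **(EA2)** If $X$ realises $\delta$ and $Y$ realises $c^*\delta$, then $(1,c)$ has a *good* lift $f\colon Y\to X$, meaning that the cone $N(f)$ realises $(d_0^Y)_*\delta$.

Here $N(f)_0=Y_1$, $N(f)_k=Y_{k+1}\oplus X_k$ for $1\le k\le n$, and $N(f)_{n+1}=X_{n+1}$. The differential is $(y,x)\mapsto(-dy,fy+dx)$.

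We use the following facts about $n$-exangulated categories.

- **(F1)** [HLN, Lemma 3.5] Let $X$ realise $\delta$. If $\theta\in\mathbb E(W,X_0)$ and $(d_0)_*\theta=0$, then $\theta=g^*\delta$ for some $g$. If $\theta\in\mathbb E(X_{n+1},W)$ and $d_n^*\theta=0$, then $\theta=g_*\delta$ for some $g$.
- **(F2)** [HLN, Proposition 3.3] Direct sums of distinguished $n$-exangles are distinguished.
- **(F3)** [HLN, §4.2] For an automorphism $\Sigma$, the $(n+2)$-angulations correspond to the $n$-exangulated structures with $\mathbb E=\operatorname{Hom}(-,\Sigma-)$.
- **(F4)** [Kl, Theorem A] A full additive subcategory inherits the $n$-exangulated structure if every extension between its objects has a realisation with all terms in it.
- **(F5)** [Kl, Corollary 4.12] An $n$-exangulated category is $n$-exact if and only if its inflations are monic and its deflations are epic.

## 3. Four lemmas

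The first lemma sharpens [HLN, Proposition 2.21], which needs maps in both directions.

**Lemma 3.1.** *Let $\langle Z,\varepsilon\rangle$ be an $n$-exangle and $j\colon Z\to N$ a pinned chain map. Suppose that:*

- *$\operatorname{Hom}(W,N)$ is exact in degrees $1,\dots,n$ for all $W$;*
- *$(d_n^N)^*\varepsilon=0$;*
- *$d_0^Z$ factors through $d_0^N$.*

*Then $j$ is a homotopy equivalence. The hypotheses hold if $\langle N,\varepsilon\rangle$ is an $n$-exangle.*

*Proof.* The maps $d_0^Z$ and $d_0^N=j_1d_0^Z$ factor through each other. So do $d_n^N$ and $d_n^Z=d_n^Nj_n$. Hence $\operatorname{Hom}(W,j)$ is bijective on cohomology in degrees $0$ and $n+1$. In the other degrees both cohomologies vanish.

The ordinary mapping cone $K$ of $j$ is thus a bounded complex with $\operatorname{Hom}(W,K)$ acyclic for every $W$. Taking for $W$ the terms of $K$, one constructs a contraction by descending induction. So $j$ is a homotopy equivalence. The last assertion follows from the definition of an $n$-exangle. ∎

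**Lemma 3.2.** *Let $\langle X,\delta\rangle$ be distinguished for an exact realisation.*

*(a) Every retract of $\langle X,\delta\rangle$ as an attached complex is distinguished.*

*(b) $\langle X\oplus\operatorname{triv}_k(W),\delta\oplus0\rangle$ is distinguished for $0\le k\le n$.*

*Proof.* In both cases the attached complex in question is an $n$-exangle. Let $Z$ realise its extension. By Lemma 3.1 it suffices to find a pinned map from $Z$ to it.

(a) Lift the end components of the section to $Z\to X$, and compose with the retraction.

(b) Lift the projection $\delta\oplus0\to\delta$ to $Z\to X$. For the component $Z\to\operatorname{triv}_k(W)$, take zero if $0<k<n$. If $k=n$, take $(\pi d_n,\pi)$, where $\pi\colon Z_{n+1}\to W$ is the projection. If $k=0$, the projection $\pi\colon Z_0\to W$ kills $\delta\oplus0$. So $\pi=vd_0$ for some $v$, and we take $(\pi,v)$. ∎

**Lemma 3.3.** *Let $\langle X,\delta\rangle$ be an $n$-exangle and $f$ a chain endomorphism with $f_0$ and $f_{n+1}$ idempotent. After adding to $X$ complexes $\operatorname{triv}_k(W_k)$ for $1\le k\le n-1$, there is an idempotent chain endomorphism with end components $f_0,f_{n+1}$. Each $W_k$ can be taken to be a finite direct sum of terms of $X$.*

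*Proof.* Suppose that $f_0,\dots,f_{k-1}$ are idempotent, with $1\le k\le n-1$. Then $(f_k-f_k^2)d_{k-1}=0$, so $f_k-f_k^2=hd_k$ for some $h$. On $X\oplus\operatorname{triv}_k(X_k)$, replace $f_k$ and $f_{k+1}$ by
$$f_k^+=\begin{pmatrix}f_k&1\\ f_k-f_k^2&1-f_k\end{pmatrix},\qquad
f_{k+1}^+=\begin{pmatrix}f_{k+1}&d_k\\ h&1-f_k\end{pmatrix}.$$
The three adjacent differentials are $\binom{d_{k-1}}0$, $\operatorname{diag}(d_k,1)$ and $(d_{k+1}\ \ 0)$. Matrix multiplication shows that we again have a chain map. Moreover,
$$f_k^+=\binom1{1-f_k}\,(f_k\ \ 1),\qquad (f_k\ \ 1)\binom1{1-f_k}=1,$$
so $f_k^+$ is idempotent.

By induction we may assume that every component except possibly $f_n$ is idempotent. Then $g=f^2-f$ is concentrated in degree $n$. We have $g_n=hd_n$ for some $h$, and $d_ng_n=0$, so $g^2=0$. As in [BS] and [KMS], put $e=3f^2-2f^3$. Then $e^2-e=g^2(4g-3)=0$, and $e$ agrees with $f$ outside degree $n$. ∎

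The next proof uses manipulations with trivial summands similar to those in [KMS] and [Kl].

**Lemma 3.4.** *Consider a pair with an exact realisation.*

*(a) If $\langle X,\delta\rangle$ is distinguished, and $u\colon X_0\to B$ and $d_0^X$ factor through each other, then $\binom0u\colon X_0\to X_1\oplus B$ is an inflation.*

*(b) If the category is idempotent complete, every retract of an inflation, in the category of arrows, is an inflation.*

*Proof.* (a) Write $u=sd_0$ and $d_0=tu$. The first differential of $X\oplus\operatorname{triv}_1(B)$ is $\binom{d_0}0$. The automorphism $\begin{pmatrix}1&-t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s&1\end{pmatrix}$ carries it to $\binom0u$. Apply Lemma 3.2.

(b) Let $u\colon A\to B$ be a retract of an inflation $u'$ belonging to $\delta'$, with section $(s_A,s_B)$ and retraction $(r_A,r_B)$. Let $X$ realise $\delta=(r_A)_*\delta'$. Since $u_*\delta=(r_Bu')_*\delta'=0$, the map $u$ factors through $d_0^X$. Since $d_0^Xr_A$ kills $\delta'$, it equals $wu'$ for some $w$, and so $d_0^X=ws_Bu$.

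By (a) there is a distinguished $\langle Y,\rho\rangle$ with $d_0^Y=\binom0u$. Let $\iota,\pi$ be the inclusion and projection of the summand $X_1$ of $Y_1$. As $\pi d_0^Y=0$, we have $\pi=vd_1^Y$ for some $v$. The maps $(\iota,d_1^Y\iota)$ and $(\pi,v)$ exhibit $\langle\operatorname{triv}_1(X_1),0\rangle$ as a retract of $\langle Y,\rho\rangle$. Its complement exists by idempotent completeness and has first differential $u$. It is distinguished by Lemma 3.2(a). ∎

## 4. Goodness is a linear condition

For pre-triangulated categories, He and Le [HL] express the octahedral axiom by equations in Hom groups. We prove a criterion in the same spirit that needs neither a suspension nor rotation.

Work in a pair with an exact realisation. A *datum* $(\delta,c)$ consists of $\delta\in\mathbb E(C,A)$ and $c\colon B\to C$. A morphism of data is a triple $(s_A,s_C,s_B)$ with $(s_A,s_C)\colon\delta\to\delta'$ and $c's_B=s_Cc$.

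Let $X$ realise $\delta$, let $Y$ realise $c^*\delta$, and put $\varepsilon=(d_0^Y)_*\delta$. Let $f\colon Y\to X$ be a lift of $(1,c)$. A chain map $Z\to N(f)$ consists of maps $a_k\colon Z_k\to Y_{k+1}$ for $0\le k\le n$, and $b_k\colon Z_k\to X_k$ for $0\le k\le n+1$, such that
$$a_{k+1}d=-da_k\quad(0\le k<n),\tag{1}$$
$$b_0=0,\qquad b_{k+1}d-db_k=f_{k+1}a_k\quad(0\le k\le n).\tag{2}$$
The point of the next result is that $a$ can be fixed independently of $f$.

**Proposition 4.1.**

*(a) Suppose $f$ is good. Let $\langle Z,\zeta\rangle$ be distinguished and $(u,v)\colon\zeta\to\varepsilon$ a morphism. For every family $a$ satisfying (1) with $a_0=u$, there is a solution $b$ of (2) such that $b_{n+1}-v$ factors through $c$.*

*(b) Let $Z$ realise $\varepsilon$. There is a family $a$ satisfying (1) with $a_0=1$. For any such family, $f$ is good if and only if (2) has a solution such that $b_{n+1}-1$ factors through $c$.*

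*Proof.* (a) By (R0) there is a chain map $(a',b')\colon Z\to N(f)$ with $a'_0=u$ and $b'_{n+1}=v$. We construct $h_k\colon Z_k\to Y_k$ with $h_0=h_1=0$ and
$$a_k-a'_k=h_{k+1}d-dh_k\qquad(0\le k\le n).$$
This holds for $k=0$. If it holds for $k-1$, then (1) gives $(a_k-a_k'+dh_k)d_{k-1}=0$. So this map factors through $d_k$, which defines $h_{k+1}$. Now $b=b'+fh$ solves (2), and $b_{n+1}=v+ch_{n+1}$.

(b) Since $(d_1^Y)_*\varepsilon=0$, there is $a_1$ with $a_1d=-d_1^Y$. The remaining $a_k$ are obtained successively from the exactness of $\operatorname{Hom}(Z,-)$. Necessity of the condition follows from (a).

Conversely, suppose $b$ solves (2) and $b_{n+1}=1+ct$. Replace $a_n$ by $a_n-td_n$, and $b_{n+1}$ by $1$. Equations (1) and (2) still hold, so we have a pinned map $Z\to N=N(f)$. We check the three hypotheses of Lemma 3.1.

Let $(y,x)\colon W\to N_k$ be a cocycle, with $1\le k\le n$. If $k<n$, then $dy=0$. If $k=n$, then $y^*c^*\delta=-(dx)^*\delta=0$. In either case $y=dy'$ for some $y'\colon W\to Y_k$. Adding the coboundary of $y'$, we may assume $y=0$. Then $dx=0$, so $x=dx'$. For $k\ge2$, the cocycle $(0,x)$ is the coboundary of $(0,x')$. For $k=1$ it is the coboundary of $d_0^Yx'$.

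Next, $d_n^N=(c\ \ d_n^X)$, and both $c^*\varepsilon$ and $(d_n^X)^*\varepsilon$ vanish.

Finally, $d_0^Zd_0^Y$ kills $\delta$, so it equals $wd_0^X=wf_1d_0^Y$ for some $w$. Hence $d_0^Z-wf_1$ factors through $d_1^Y$. Thus $d_0^Z$ factors through $d_0^N$.

Therefore $N$ is equivalent to $Z$, and $f$ is good. ∎

**Corollary 4.2.**

*(a) If $f,f',f''\colon Y\to X$ are good lifts of $(1,c)$, so is $f-f'+f''$.*

*(b) Suppose $(\delta,c)$ is a retract of $(\delta',c')$, and the latter has a good lift between some realisations. Then $(\delta,c)$ has a good lift between any realisations.*

*(c) Let $\mathcal D$ have an exact realisation, and let $U$ be an exact functor from $\mathcal D$ to an $n$-exangulated category. If $\operatorname{Hom}(-,-)\to\operatorname{Hom}(U-,U-)$ has a natural retraction $P$, then $\mathcal D$ satisfies (EA2) and its dual.*

*Proof.* Fix $Z$ and $a$ as in Proposition 4.1(b).

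(a) Take the alternating sum of the three solutions of (2).

(b) Let $s$ be the section, $r$ the retraction, and $f'\colon Y'\to X'$ the given good lift. Lift $(s_A,s_B)\colon c^*\delta\to c'^*\delta'$ to $s\colon Y\to Y'$. Lift $(r_A,r_C)$ to $r\colon X'\to X$. Then $f=rf's$ lifts $(1,c)$.

The pair $(s_1,s_C)$ is a morphism $\varepsilon\to(d_0^{Y'})_*\delta'$. Apply Proposition 4.1(a) to $f'$ and the family $(s_{k+1}a_k)_k$. We obtain $b'$ with
$$b'_0=0,\qquad b'd-db'=f'sa,\qquad b'_{n+1}=s_C+c't.$$
Then $b=rb'$ solves (2) for $f$, and $b_{n+1}=1+cr_Bt$. So $f$ is good.

(c) Choose a good lift $f'\colon UY\to UX$ of $(1,Uc)$. Choose a solution $b'$ of (2) for $f'$ and $Ua$, with $b'_{n+1}=1+(Uc)t$. By naturality, $P(f')$ lifts $(1,c)$, and $P(b')$ solves (2) for $P(f')$ and $a$. Its last component is $1+cP(t)$, so $P(f')$ is good. The hypotheses are self-dual. ∎

Part (c) is the $n$-exangulated form of [HL, Theorem E].

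## 5. Proof of Theorem A

The statement is self-dual, so we may assume that $p$ is compatible. Put $T=FU$. For $g\colon UV\to UW$ define
$$P(g)=p_W\circ Fg\circ i_V\colon V\to W.$$
Then $P(Uf)=f$ and $P(Uv\circ g\circ Uu)=vP(g)u$. In particular $U$ is faithful. The same holds on the completions.

Call $\langle FX,F\delta\rangle$ *basic* if $\langle X,\delta\rangle$ is distinguished in $\mathcal C$. Call an attached complex in $\widetilde{\mathcal D}$ *admissible* if it is a retract of a basic one.

**Step 1. Admissible complexes are $n$-exangles, and morphisms of extensions lift between them.**

Let $\langle Y,\rho\rangle$ be basic, so that $\langle UY,U\rho\rangle$ is distinguished. Each exactness condition for $Y$ asks that a morphism killed by a differential, or killing $\rho$, factor through the appropriate differential. Apply $U$, factor in $\mathcal C$, and apply $P$. This proves exactness for test objects in $\mathcal D$, and hence for their summands.

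Similarly, given a morphism of extensions between basic complexes, lift its image under $U$ and apply $P$ in each degree. Both properties pass to retracts.

**Step 2. For $\delta\in\mathbb E(C,A)$ in $\mathcal D$, there are $\gamma\colon C\to TC$ and $\alpha\colon A\to TA$ with**
$$p_C\gamma=1,\qquad (i_A)_*\delta=\gamma^*T\delta,\qquad p_A\alpha=1,\qquad \alpha_*\delta=i_C^*T\delta.\tag{3}$$

If $i$ is also compatible, take $\gamma=i_C$ and $\alpha=i_A$. The rest of this step treats the general case.

Compatibility of $p$ gives $\theta=i^*p_*T\theta$ for every extension $\theta$. Therefore
$$U\theta=g^*U\rho\quad\Longrightarrow\quad\theta=i^*(Fg)^*p_*T\rho=P(g)^*\rho.\tag{4}$$

Let $X$ realise $U\delta$, and put $\xi=(i_{TA})_*T\delta$. Naturality of $i$ gives
$$(TFd_0)_*\xi=(i_{FX_1})_*(Fd_0)_*T\delta=0.$$
The complex $(UF)^2X$ realises $UT^2\delta$ and has first differential $UTFd_0$. By (F1) and (4), $\xi=q^*T^2\delta$ for some $q\colon TC\to T^2C$.

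Push this equation forward along $Tp_A$, using $Tp_A\circ i_{TA}=i_Ap_A$. This gives
$$p_C^*(i_A)_*\delta=q^*(Tp_C)^*T\delta.$$
Pulling back along $i_C$, we obtain $\gamma_0\colon C\to TC$ with
$$(i_A)_*\delta=\gamma_0^*T\delta.\tag{5}$$

For $\theta\in\mathbb E(W,V)$ and $\rho\in\mathbb E(W,V')$, apply (5) to $(\theta,\rho)\in\mathbb E(W,V\oplus V')$. It gives a single $\gamma_1$ with $i_*\theta=\gamma_1^*T\theta$ and $i_*\rho=\gamma_1^*T\rho$. Therefore
$$U\theta=g_*U\rho\quad\Longrightarrow\quad\theta=p_*\gamma_1^*(Fg)_*T\rho=P(g)_*\rho.\tag{6}$$

Now put $\theta=i_C^*T\delta$. Naturality of $i$ shows that
$$w^*\delta=0\quad\Longrightarrow\quad w^*\theta=i^*T(w^*\delta)=0.\tag{7}$$
Pushing (5) forward along $p_A$ gives $(p_C\gamma_0)^*\delta=\delta$. By (7), the map $\gamma=\gamma_0+i_C(1-p_C\gamma_0)$ satisfies the first two equations of (3).

Next, $(p_C\circ Fd_n)^*\delta=(p_A)_*F(d_n^*U\delta)=0$. By (7), $(Fd_n)^*p_C^*\theta=0$. Apply (F1) to $UFX$, and then (6). We get $p_C^*\theta=v_*T\delta$ for some $v\colon TA\to TA$. Pulling back along $\gamma$ gives $\theta=(\alpha_0)_*\delta$, where $\alpha_0=vi_A$. Since $(p_A\alpha_0)_*\delta=(p_A)_*\theta=\delta$, the map $\alpha=\alpha_0+i_A(1-p_A\alpha_0)$ satisfies the last two equations of (3).

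*Consequence.* A datum $(\delta,c\colon B\to C)$ in $\mathcal D$ is a retract of $F(U\delta,Uc)$, with section $(\alpha,i_C,i_B)$ and retraction $p$. A dual datum $(\delta,a\colon A\to B)$ is a retract of $F(U\delta,Ua)$, with section $(i_A,\gamma,i_B)$ and retraction $p$.

Every datum or dual datum in $\widetilde{\mathcal D}$ is a retract of one in $\mathcal D$, obtained by forgetting the idempotents. Hence *every extension, datum and dual datum in $\widetilde{\mathcal D}$ is a retract of the image under $F$ of one in $\mathcal C$.*

**Step 3. The realisation.**

Let $\delta$ be a retract of $F\delta'$, and let $X'$ realise $\delta'$. By Step 1, the corresponding idempotent of $F\delta'$ lifts to a chain endomorphism of $FX'$. By Lemmas 3.3 and 3.2(b), we may add trivial summands to $X'$ so that it has an idempotent lift. Split this lift in $\widetilde{\mathcal D}$, using the given splittings at the two ends. Its image is an admissible complex $\langle X,\delta\rangle$.

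By Step 1 and Lemma 3.1, any two admissible complexes for $\delta$ are equivalent. We assign their class to $\delta$. Step 1 gives (R0) and (R1). Every object is a retract of some $FW$, so the complexes in (R2) are admissible. Thus we have an exact realisation, and $F$ is exact.

By Lemma 3.2(a), admissible complexes are distinguished for any exact realisation making $F$ exact. This proves uniqueness.

**Step 4. (EA2) and its dual.**

The functor $F$ is additive and exact, so it preserves good lifts. Apply Step 2 together with Corollary 4.2(b) and its dual.

**Step 5. Proof of (2).**

Steps 1–4 apply in particular to $F=U=1_{\mathcal C}$, and so give an exact realisation on $\widetilde{\mathcal C}$. Both $F$ and $U$ preserve admissible complexes, the latter because $UF$ is exact. They also preserve equivalence of complexes. So both are exact.

Let $\langle X,\delta\rangle$ be attached with $\langle UX,U\delta\rangle$ distinguished, and let $Z$ realise $\delta$. There are pinned maps between $UX$ and $UZ$ in both directions. Applying $P$ gives pinned maps between $X$ and $Z$ in both directions. In particular, $d_0^Z$ factors through $d_0^X$.

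As a complex, $X$ is a retract of $TX$, which realises $T\delta$. So $\operatorname{Hom}(W,X)$ is exact in degrees $1,\dots,n$. By Lemma 3.1, $X$ realises $\delta$.

**Step 6. (EA1) and its dual.**

We first treat $\widetilde{\mathcal C}$.

*Claim.* Let $u\colon A\to B$ be an inflation in $\widetilde{\mathcal C}$, and suppose $A\oplus R\in\mathcal C$. Then there is $r\colon R\to R'$ such that $B\oplus R'\in\mathcal C$ and $u\oplus r$ is an inflation of $\mathcal C$.

By Lemma 3.2(b), $u\oplus1_R$ is an inflation, belonging to some $\delta\in\mathbb E(C,A\oplus R)$. Choose $C'$ and $Q$ with $C\oplus C'$ and $B\oplus R\oplus Q$ in $\mathcal C$. Let $X$ be a complex in $\mathcal C$ realising the pullback of $\delta$ to $C\oplus C'$. Put
$$u'=\binom{u\oplus1_R}0\colon A\oplus R\to B\oplus R\oplus Q.$$
A morphism out of $A\oplus R$ factors through $u'$ if and only if it kills $\delta$, if and only if it factors through $d_0^X$. Lemma 3.4(a), applied in $\mathcal C$, proves the claim with $R'=R\oplus Q\oplus X_1$.

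Given composable inflations $u,v$ in $\widetilde{\mathcal C}$, apply the claim to $(u,R)$ and then to $(v,R')$. By (EA1) in $\mathcal C$, some $vu\oplus r'r$ is an inflation. By Lemma 3.4(b), so is $vu$.

Now let $u,v$ be composable inflations in $\widetilde{\mathcal D}$. By Step 5 and the case just proved, $U(vu)$ and hence $T(vu)$ are inflations. Since $vu$ is a retract of $T(vu)$, Lemma 3.4(b) applies again. The argument for deflations is dual. This completes the proof of (1).

**Step 7. Proof of (3) and (4).**

A morphism of pairs $\mathcal D\to\mathcal A$ extends to $\widetilde{\mathcal D}\to\widetilde{\mathcal A}\simeq\mathcal A$. Natural transformations between restrictions extend uniquely, since every object of $\widetilde{\mathcal D}$ is a retract of one in $\mathcal D$. Their compatibility can be tested on $\mathcal D$, since every extension in $\widetilde{\mathcal D}$ has the form $r_*s^*\delta$ with $\delta$ in $\mathcal D$. So restriction is an equivalence on morphisms of pairs. By Step 3 and Lemma 3.2(a), $G\colon\widetilde{\mathcal D}\to\mathcal A$ is exact if and only if $GF\colon\mathcal C\to\mathcal A$ is. This proves (3).

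Suppose $\mathcal C$ is $n$-exact. Its inflations are monic, and they remain so in $\widetilde{\mathcal C}$. By the claim in Step 6, all inflations of $\widetilde{\mathcal C}$ are then monic. Since $U$ is exact and faithful, the same holds in $\widetilde{\mathcal D}$. Dually, deflations are epic. Now (F5) gives (4). ∎

## 6. Proof of Theorem B

**(1)** Naturality of $\delta\mapsto M\delta$ shows that $\mathbb E^M$ is closed under pushforward and pullback along module maps. So the forgetful functor $U$ is a morphism of pairs. Since $\mu$ is compatible, so is the free functor $FX=(MX,\mu_X)$, with $F\delta=M\delta$. We have $UF=M$.

The counit $p_A=\lambda_A$ is compatible by the definition of $\mathbb E^M$. Separability of $M$ is equivalent to the existence of a natural section of $p$ [Ba, §3; Ch]. Explicitly, one takes $i_A=M\lambda_A\circ\sigma_A\circ\eta_A$. All of this also holds over $\widetilde{\mathcal C}$.

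Let $\mathcal K$ be the Kleisli category, that is, the category of free modules $FX$ with $X\in\mathcal C$, equipped with $\mathbb E^M$. The category $\widetilde{\mathcal C}^M$ is idempotent complete, and $i$ shows that each of its objects is a retract of an object of $\mathcal K$. Hence $\widetilde{\mathcal K}\simeq\widetilde{\mathcal C}^M$ as pairs. Apply Theorem A(1) and (2) to $\mathcal D=\mathcal K$.

**(2)** By the classical universal property of the Kleisli category, additive functors $G\colon\mathcal K\to\mathcal A$ correspond to additive functors $H=GF$ with a unital associative action $\rho\colon HM\to H$. Natural transformations correspond to those commuting with the actions. Here $\rho_X=G(\mu_X)$ is a split epimorphism, and
$$G(f)\,\rho_X=\rho_Y\,H(Uf)\qquad\text{for }f\colon FX\to FY.\tag{8}$$
By Theorem A(3), it remains to match the data on extensions.

For $\delta\in\mathbb E^M(FX,FY)$, put $\delta^\flat=\eta_X^*U\delta\in\mathbb E(X,MY)$. The definition of $\mathbb E^M$ gives $\delta=(\mu_Y)_*F\delta^\flat$. So if $G$ is a morphism of pairs, then
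$$G\delta=(\rho_Y)_*H\delta^\flat,\tag{9}$$
and $\rho$ is compatible because $p$ is. The same expression for $\delta$ shows that a transformation $G\to G'$ is compatible if and only if its composite with $F$ is.

Conversely, let $H$ be a morphism of pairs with $\rho$ compatible, and define $G\delta$ by (9). Then
$$\rho_X^*G\delta=(\rho_Y\rho_{MY})_*HM\delta^\flat=(\rho_Y\,H\mu_Y)_*HM\delta^\flat=(\rho_Y)_*HU\delta.$$
This identity characterises $G\delta$, because $\rho_X^*$ is injective. With (8), it shows that $\delta\mapsto G\delta$ is natural in both variables. With the compatibility of $\rho$, it shows that $GF=H$ on extensions.

**(3)** We verify the hypothesis of (F4). Let $X$ realise $\delta\in\mathbb E^M(C,A)$, where $UA,UC\in\mathcal S$. By successively adding complexes $\operatorname{triv}_k(W)$, we may assume that $X_1,\dots,X_{n-1}\in\mathcal K$. Only $X_n$ remains to be treated.

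Choose $A',C'$ with $UA\oplus A'$ and $UC\oplus C'$ in $\mathcal C$. By Lemma 3.2(b), the complex
$$Y=UX\oplus\operatorname{triv}_0(A')\oplus\operatorname{triv}_n(C')$$
realises an extension between objects of $\mathcal C$. So it is homotopy equivalent to a complex $Y'$ in $\mathcal C$. The even and odd parts of a bounded contractible complex are isomorphic. Applying this to the ordinary mapping cone gives
$$Y_{\rm even}\oplus Y'_{\rm odd}\cong Y_{\rm odd}\oplus Y'_{\rm even}.$$
Each side contains one copy of $A'\oplus C'$. Adding $UA\oplus UC$ to both sides, we obtain
$$UX_n\oplus Q\cong Q'\qquad\text{with }Q,Q'\in\mathcal S.$$

In case (a), this gives $UX_n\in\mathcal S$.

In case (b), $UX$ is equivalent to a three-term complex in $\mathcal C$. A pinned endomorphism of a 1-exangle has middle component $1+g$ with $g^2=0$, as in Lemma 3.3, and so is invertible. The two complexes are therefore isomorphic, and $UX_1\in\mathcal C$.

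In case (c), we may assume $n\ge2$ by (b). Add $\operatorname{triv}_{n-1}(FQ)$ to $X$, and write $MQ\cong Q\oplus Q''$ with $Q''\in\mathcal C$. The underlying object in degree $n$ becomes $UX_n\oplus MQ\cong Q'\oplus Q''\in\mathcal C$. ∎

## 7. Applications and sharpness

**Corollary 7.1.** *Let a finite group $G$ act on an $n$-exangulated category $\mathcal C$ by exact autoequivalences, with compatible unit and composition isomorphisms. Suppose $|G|$ is invertible on Hom groups. Then the category $\mathcal C^G$ of equivariant objects is $n$-exangulated, with extension groups $\mathbb E(C,A)^G$ and with distinguished $n$-exangles detected in $\mathcal C$.*

No completeness assumption is needed. For $n=1$ and $|G|$ invertible, this supplies the extriangulated structure assumed in [Yu, §6].

*Proof.* Equivariant objects are the modules over $M=\bigoplus_{g\in G}g$, and averaging gives a natural section of the counit [El, §3]. So $M$ is separable. It is exact by (F2). Its unit and multiplication are compatible, being assembled from the structure isomorphisms of the action. The equation defining $\mathbb E^M$ says, component by component, that $\delta$ is $G$-invariant. Apply Theorem B(3)(c). ∎

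**Corollary 7.2.** *Let $(\mathcal C,\Sigma)$ be $(n+2)$-angulated. Let $M$ be a separable monad whose functor is $(n+2)$-angulated via $\varphi\colon M\Sigma\cong\Sigma M$, with $\eta$ and $\mu$ commuting with $\varphi$. Then $\widetilde{\mathcal C}^M$ is $(n+2)$-angulated, and the forgetful functor detects its $(n+2)$-angles. The same holds for $\mathcal C^M$ if $n=1$ or if $\mathcal C$ is weakly idempotent complete.*

*Proof.* Take $\mathbb E=\operatorname{Hom}(-,\Sigma-)$, and let $M$ act on extensions by $\delta\mapsto\varphi_A\circ M(\delta)$. Then $M$ is an exact monad. The rule $\Sigma(A,\lambda)=(\Sigma A,\Sigma\lambda\circ\varphi_A)$ defines an automorphism of the module category. The equation defining $\mathbb E^M$ says exactly that $\delta\colon C\to\Sigma A$ is a module map. Apply Theorem B and (F3). ∎

In the last statement, "$k$-linear" includes $k$-bilinearity of $\mathbb E$.

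**Corollary 7.3.** *Fix $n\ge1$. Let $R$ be a finite-dimensional algebra over a field $k$, and let $M=R\otimes_k-$. The following are equivalent:*

1. *$R$ is a separable $k$-algebra.*
2. *For every idempotent complete $k$-linear $n$-exangulated category $\mathcal C$, the pair $(\mathcal C^M,\mathbb E^M)$ admits an $n$-exangulated structure.*

*Proof.* The monad $M$ is exact by (F2) and bilinearity. A separability idempotent of $R$ makes it separable. So (1) implies (2) by Theorem B.

Conversely, let $\mathcal C$ be the category of finite-dimensional $\mathbb Z$-graded vector spaces over an algebraic closure $\bar k$, with the grading shift $\Sigma$. It is equivalent to the $n$-cluster tilting subcategory $\operatorname{add}\{\bar k[nj]:j\in\mathbb Z\}$ of $D^b(\bar k)$, and so is $(n+2)$-angulated [GKO, Theorem 1]. Then $\mathcal C^M$ consists of the finite-dimensional graded $R\otimes_k\bar k$-modules, and $\mathbb E^M=\operatorname{Hom}(-,\Sigma-)$.

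Assume (2). Let $\delta\colon C\to\Sigma A$ be a surjective module map, realised by $X$. From $(\Sigma d_0)\delta=0$ we get $d_0=0$. By (F1), the extension $1_{\Sigma A}\in\mathbb E^M(\Sigma A,A)$ factors through $\delta$. So every surjection of finite-dimensional modules splits. Hence $R\otimes_k\bar k$ is semisimple, and $R$ is separable. ∎
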